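\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title{Generators and Betti Numbers of All Symmetric Group Cofixed Spaces}
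\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cofixed space of the symmetric group acting on a polynomial ring in $n$ variables is a module over the symmetric polynomials. With coefficients localized at a prime $p$, Pevzner determined this module for $n<2p$. We treat every $n$ and every $p$. We give determinantal generators, split the reduction mod $p$ into Frobenius twists of transfer ideals, and compute all graded Betti numbers. The generating function of the total Betti numbers is a product over the base $p$ digits of $n$. As a consequence, Pevzner's stability conjecture holds for the cofixed space itself, over both $\Z_{(p)}$ and $\F_p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $\kk$ be $\Zp$ or $\F_p$. The group $\fS_n$ permutes the variables of $\kk[x_1,\ldots,x_n]$, with ring of invariants $R_n=\kk[e_1,\ldots,e_n]$. The \emph{cofixed space} $M_n$ is the quotient of $\kk[x_1,\ldots,x_n]$ by the span of all differences $F-\sigma F$. It is a graded $R_n$-module. Over $\Zp$, the transfer $\Tr=\sum_{\sigma\in\fS_n}\sigma$ identifies $M_n$ with an ideal $I_n\subset R_n$. Over $\F_p$, the cofixed space is $\oM_n=I_n/pI_n$, and the image of the transfer is an ideal $L_n\subset\F_p[e_1,\ldots,e_n]$. For $n\geq p$, the ideal $L_n$ is a proper quotient of $\oM_n$.

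Pevzner \cite[Theorem 1.1]{Pev} showed that for $p\leq n<2p$ the ideal $I_n$ is generated by an explicit regular sequence of length $p$. Writing $n=qp+r$ with $0\leq r<p$, she conjectured that the degrees in a minimal free resolution of $M_n$, read mod $p$, do not depend on $r$ \cite[Conjectures 1.2 and 6.1]{Pev}. Derksen and Pevzner \cite{DP} proved the version of this conjecture in which $M_n$ is replaced by $L_n$. They also found generators and Betti numbers of $L_n$ for $q=2$, and conjectured a determinantal presentation for all $q$. That presentation can be deduced from work of Conner, Micha{\l}ek, Schindler and Szendr\H{o}i \cite{CMSS} on resultant ideals. These results do not determine $M_n$. For instance, when $p=2$ the ideal $L_n$ is always principal, while $M_6$ needs ten generators.

In this paper we describe $M_n$ with no restriction on $n$. Throughout, $n=qp+r$ with $0\leq r<p$, and
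\[
f(t)=\prod_{i=1}^n(t-x_i)=\sum_{i=0}^{p-1}t^if_i(t^p).
\]
The polynomial $f_r(s)$ is monic of degree $q$. For $\phi_1,\ldots,\phi_q\in R_n[s]$, let $\det_{f_r}(\phi_1,\ldots,\phi_q)$ be the determinant of their remainders mod $f_r$ in the basis $1,s,\ldots,s^{q-1}$. For $G=\sum_\alpha c_\alpha x^\alpha\in R_m$ with $m\leq q$, set
\[
D(\phi_1,\ldots,\phi_{q-m};G)=\sum_\alpha c_\alpha\det\nolimits_{f_r}\big(\phi_1,\ldots,\phi_{q-m},\,s^{\alpha_1},s^{\alpha_2+1},\ldots,s^{\alpha_m+m-1}\big).
\]
A prime on a module, as in $\oM'_m$, means that the variables $x_i$ are replaced by variables $s_i$ of degree $p$. Module structures on tensor products are recalled in Section \ref{sec:background}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $p$ be any prime and $n$ any nonnegative integer.
\begin{enumerate}
\item[(a)] The ideal $I_n$ is generated by the elements $p^mD(\phi_1,\ldots,\phi_{q-m};G)$, where $0\leq m\leq q$, $G\in I_m$, and each $\phi_j$ has the form $s^lf_i$ with $i\neq r$ and $0\leq l<q$.
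\item[(b)] There is an isomorphism of graded $R_n$-modules $\oM_n\cong\bigoplus_{m=0}^qL_{n-pm}\otimes\oM'_m$.
\item[(c)] Let $n=\sum_kn_kp^k$ be the base $p$ expansion. Over either $\Zp$ or $\F_p$, the total Betti numbers of $M_n$ are given by $\sum_i\beta_i(M_n)z^i=\prod_kb_k(z)^{n_k}$, where
\[
b_0=1,\qquad b_k=b_{k-1}^{\,p}+(1+z)^{p^k-p}\left(\frac{(1+z)^p-1}{z}-1\right).
\]
\end{enumerate}
\end{thm}

For $q=1$, part (a) gives $p$ and the values of the $f_i$ at the root of $f_r$. This is \cite[Theorem 1.1]{Pev}, and part (b) is then \cite[Theorem 5.1]{Pev}. Theorem \ref{thm:mingens} selects a minimal generating set from the list in (a). To illustrate the general case, take $p=2$. Then
\[
I_4=\langle\, 8,\ 4e_2,\ 2e_1,\ 2e_3,\ e_3^2-e_1e_2e_3+e_1^2e_4\,\rangle,
\]
and the total Betti numbers of $M_4$, $M_6$ and $M_8$ are
\[
(5,7,4,1),\qquad(10,19,15,6,1),\qquad(26,77,110,101,65,29,8,1).
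\]
The first two lists agree with the machine computations in \cite{Pev}.

Part (c) is a specialization of Theorem \ref{thm:graded}, which computes every \emph{graded} Betti number of $M_n$ by an explicit recursion on the digits of $n$. We do not give formulas for the differentials in the resolution. From part (a) we obtain the conjectured stability.

\begin{cor}\label{cor:intro}
If $qp\leq n,n'<(q+1)p$, then in each homological degree the minimal free resolutions of $M_n$ and $M_{n'}$ have the same multiset of degree shifts mod $p$. This holds over both $\Zp$ and $\F_p$.
\end{cor}

\subsection{Organization of paper}
Section \ref{sec:background} fixes notation and collects two standard lemmas. Section \ref{sec:split} proves Theorem \ref{thm:main}(b). Section \ref{sec:betti} computes the graded Betti numbers and proves part (c). Part (a) is proved in Section \ref{sec:gens}. Section \ref{sec:apps} contains Corollary \ref{cor:intro} and further applications, including an answer to \cite[Question 6.3]{Pev}.

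\section{Background on symmetric polynomials}\label{sec:background}

\subsection{Conventions}
For $\lambda\in\Z_{\geq0}^n$, write $[\lambda]=\Tr(x^\lambda)$ and $|\lambda|=\sum\lambda_i$. Then $[\lambda]$ is the monomial symmetric polynomial $m_\lambda$ times the product of the factorials of the multiplicities of the entries of $\lambda$, the entry $0$ included. The $[\lambda]$, with $\lambda$ taken up to reordering, form a $\Zp$-basis of $I_n$. Those with all multiplicities less than $p$ give an $\F_p$-basis of $L_n$. See \cite[\S3]{Pev} for the identifications $M_n\cong I_n$ over $\Zp$ and $M_n\cong\oM_n$ over $\F_p$.

A $\kk$-algebra map $R_n\to B$ is the same as a monic polynomial $g\in B[t]$ of degree $n$. We write $F(g)$ for the image of $F\in R_n$. Unadorned tensor products are over $\kk$.

The tensor product of an $R_a$-module and an $R_b$-module is an $R_{a+b}$-module through the factorization $f=gh$. The tensor product of an $R_a$-module and an $R'_b$-module is an $R_{a+pb}$-module through $f(t)=g(t)h(t^p)$, where $h(s)=\prod_{i\le b}(s-s_i)$. Division of polynomials shows that $R_a\otimes R_b$ is generated as a ring by $R_{a+b}$ together with either factor. Likewise $R_a\otimes R_b'$ is generated by $R_{a+pb}$ and $R'_b$.

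For a graded free module $N$, let $\rk N=\sum u^{\deg e}$, summed over a homogeneous basis. The module $R_a\otimes R_b$ is free over $R_{a+b}$, and its $\rk$ is the Gaussian binomial $\binom{a+b}{a}_u$. For any finitely generated graded $R_n$-module $N$, put
\[
P(N)=\sum_{i,j}\dim_{\F_p}\Tor_i^{R_n}(N,\F_p)_j\,z^iu^j.
\]
Since $p$ is a nonzerodivisor on $I_n$, the polynomial $P(M_n)$ is the same over $\Zp$ and $\F_p$. The same holds for $P(R_a\otimes M_m)$.

\subsection{Exterior powers}
Let $V=\kk[x]$ and $V'=\kk[s]$, and identify $V'$ with $R'_1$. The map $w_1\wedge\cdots\wedge w_a\mapsto\det(w_i(x_j))$ makes $\ext^aV$ a free $R_a$-module of rank one, generated in degree $\binom a2$. The product $\ext^aV\otimes\ext^bV\to\ext^{a+b}V$ is $R_{a+b}$-linear. The next lemma belongs to the Schubert calculus of Laksov and Thorup \cite{LT}.

\begin{lemma}\label{lem:LT}
Let $n=a+b$ and $A_n=R_n[x]/(f(x))$.
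\begin{enumerate}
\item[(i)] The rule $\omega\mapsto\omega\otimes1$, for $\omega\in\ext^aV$, defines an isomorphism $\ext^a_{R_n}A_n\cong\ext^aV\otimes R_b$.
\item[(ii)] The $R_n$-bilinear pairing $(\ext^aV\otimes R_b)\times(R_a\otimes\ext^bV)\to\ext^nV$ given by $(\omega\otimes\gamma,\gamma'\otimes\eta)\mapsto\gamma'\omega\wedge\gamma\eta$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (i) is well defined because $f(x_j)=0$ for $j\leq a$. It is onto because $R_n$ and $R_a$ generate $R_a\otimes R_b$. Both sides are free of rank $\binom na$, so it is an isomorphism. Under (i), the pairing in (ii) is the product $\ext^aA_n\times\ext^bA_n\to\ext^nA_n$.
\end{proof}

\subsection{The transfer ideal over $\F_p$}
Let $\kk=\F_p$. Define $\delta\colon R_n\to R_{n-p}\otimes V'$ by $F\mapsto F(g(t)(t^p-s_1))$, with $\delta=0$ for $n<p$.

\begin{lemma}\label{lem:cores}
Applying $\delta$ and then the wedge product gives an exact sequence of $R_n$-modules
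\[
0\to L_n\to R_n\to R_{n-p}\otimes V'\to R_{n-2p}\otimes\ext^2V'\to\cdots\to R_r\otimes\ext^qV'\to0.
\]
\end{lemma}

\begin{proof}
Put $s_1=y^p$, so that $t^p-s_1=(t-y)^p$. A monomial symmetric polynomial in $p$ variables vanishes at $(y,\ldots,y)$ unless all its exponents agree. Hence $\delta(m_\lambda)=\sum_cm_{\lambda\setminus(c^p)}\otimes s^c$, where $c$ runs over the entries of multiplicity at least $p$. Regard $m_\lambda$ as dual to $\prod_i\xi_{\lambda_i}\in\F_p[\xi_0,\xi_1,\ldots]$. The complex starting at $R_n$ is then a strand of the graded dual of the Koszul complex on the regular sequence $\xi_0^p,\xi_1^p,\ldots$. Its only homology is the span of the $m_\lambda$ with all multiplicities less than $p$, which is $L_n$.
\end{proof}

The equality $L_n=\ker\delta$ is the description of $L_n$ as an elimination ideal given in \cite[\S2]{DP}.

\section{A direct sum decomposition}\label{sec:split}

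We work over $\Zp$ to construct the projections onto the summands. For $\mu\in\Z_{\geq0}^p$, homogeneity gives
\[
[\mu](t^p-s_1)=p\,\tau(\mu)\,s_1^{|\mu|/p},
\]
where $\tau(\mu)=0$ unless $p$ divides $|\mu|$. The number $\tau(\mu)$ is an integer, because $[\mu]((t-y)^p)=p!\,y^{|\mu|}$ vanishes mod $p$. If $\mu=(c^p)$, then $[\mu]=p!\,e_p^c$, so $\tau(\mu)\equiv-1\pmod p$.

Let $\deg g=n-pm$ and $h=\prod_{j\le m}(s-s_j)$. Sorting the terms of $[\lambda]$ by which exponents land on the roots of which factor gives
\begin{equation}\label{eq:expand}
[\lambda]\big(g(t)h(t^p)\big)=p^m\sum_{S,\{B_1,\ldots,B_m\}}\ \prod_{j=1}^m\tau(\lambda_{B_j})\cdot[\lambda_S]\otimes\Big[\tfrac{|\lambda_{B_1}|}{p},\ldots,\tfrac{|\lambda_{B_m}|}{p}\Big].
\end{equation}
Here $S\subset\{1,\ldots,n\}$ has size $n-pm$, and $\{B_1,\ldots,B_m\}$ is an unordered partition of its complement into blocks of size $p$. Thus $F\mapsto p^{-m}F(g(t)h(t^p))$ maps $I_n$ into $I_{n-pm}\otimes I'_m$. It induces a graded $R_n$-linear map
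\[
\pi_m\colon\oM_n\longrightarrow L_{n-pm}\otimes\oM'_m.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
We show that $\pi=(\pi_0,\ldots,\pi_q)$ is bijective. Each multiset $\lambda$ is uniquely the union of a multiset $\alpha$ with all multiplicities less than $p$ and $p$ copies of a multiset $\beta$. Let $k$ be the number of entries of $\beta$. Choose $k$ disjoint $p$-element sets of indices $O_1,\ldots,O_k$, on each of which $\lambda$ is constant.

The group $(\Z/p\Z)^k$ acts by rotating these sets. It permutes the index set of the sum \eqref{eq:expand}, and the summand is constant on orbits. So only fixed pairs $(S,\{B_j\})$ contribute mod $p$.

For a fixed pair, each $O_i$ is either contained in $S$ or disjoint from $S$. In the first case $[\lambda_S]$ is zero in $L_{n-pm}$. In the second case, let $B_j$ meet $O_i$, and let $\sigma$ generate the rotations of $O_i$. If $\sigma B_j=B_j$, then $O_i\subseteq B_j$. Otherwise $\sigma B_j$ and $B_j$ are disjoint, which forces $B_j\subseteq O_i$. Either way $B_j=O_i$.

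It follows that $\pi_m[\lambda]=0$ for $m<k$, and that $\pi_k[\lambda]=(-1)^k[\alpha]\otimes[\beta]$. The elements $[\alpha]\otimes[\beta]$ form a basis of $L_{n-pk}\otimes\oM'_k$. So $\pi$ is block triangular with invertible diagonal blocks.
\end{proof}

\section{The graded Betti numbers}\label{sec:betti}

In this section $\kk=\F_p$ and $v=u^p$. The recursion involves the larger family of polynomials
\[
P_{a,m}(z,u)=P(R_a\otimes M_m),
\]
computed over $R_{a+m}$. In particular $P(M_n)=P_{0,n}$. For $0\leq j,c\leq q$, define
\begin{gather*}
K_{n,j}=\prod_{\substack{n-pj<d\leq n\\ p\nmid d}}(1+zu^d),\qquad
X_{n,c}=\sum_{j=0}^c(-1)^{c-j}v^{\binom j2}\binom cj_vK_{n,j},\\
Y_{r,c}=\sum_{j=0}^c(-1)^{c-j}v^{\binom{c-j}2}\binom cj_v\prod_{d=0}^{pj+r-1}(1+yu^d),\qquad
\Phi_n=\sum_{c=0}^q\binom qc_vz^{-c}X_{n,c}Y_{r,q-c}.
\end{gather*}

\begin{thm}\label{thm:graded}
The polynomials $P_{a,m}$ are determined by $P_{0,0}=1$ and
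\begin{equation}\label{eq:rec}
\sum_{a=0}^ny^au^{\binom a2}P_{a,n-a}(z,u)=\sum_{j=0}^q\Phi_{n-pj}\,K_{n,j}\,P_{q-j,j}(z,u^p).
\end{equation}
Moreover, $P(L_n)=z^{-q}X_{n,q}$.
\end{thm}

Put $\ell(z)=((1+z)^{p-1}-1)/z$. The binomial theorem gives
\begin{equation}\label{eq:Phi1}
\Phi_n|_{u=1}=(1+y)^r\big((1+y)^p-1+\ell(z)\big)^q.
\end{equation}

\subsection{Restricting to polynomials in $t^p$}
Let $\cN\subset R_n$ be the span of the $e_d$ with $p\nmid d$. Up to sign, these are the coefficients of the $f_i$ with $i\neq r$. For an $R_n$-module $N$, let $\cK(N)=N\otimes\ext\cN$ be the Koszul complex on these elements, and let $H(N)$ be its homology.

The coefficients of $f_r$ generate a copy of $R'_q$ in $R_n$, which maps isomorphically onto $R_n/(\cN)$. We view $\cK(N)$ and $H(N)$ over this ring. When we apply $\rk$, the variable $z$ records homological degree.

Let $A'_j=R'_j[s]/(h)$, where $h=\prod_{i\leq j}(s-s_i)$, and let $W$ be the vector space with basis $\{t^i:0\le i<p,\ i\neq r\}$. We regard $\cN^*$ as the space of tuples $(f_i)_{i\neq r}$ with the appropriate degree bounds. For $j\le q$, reduction mod $h$ is a surjection $R'_j\otimes\cN^*\to W\otimes A'_j$. Dually, it gives a free summand
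\[
\cN_j=(W\otimes A'_j)^*\subset R'_j\otimes\cN.
\]
The coefficients of the remainders of the $f_i$ form a basis of $\cN_j$. Their degrees are the $d\in(n-pj,n]$ prime to $p$, so $\rk\ext\cN_j=K_{n,j}$.

\begin{lemma}\label{lem:twist}
Let $N$ be an $R_{n-pj}$-module and $G$ an $R'_j$-module, both graded and finitely generated. Then
\[
\cK(N\otimes G)\cong\cK(N)\otimes\big(G\otimes_{R'_j}\ext\cN_j\big),
\]
with zero differential on the second factor. If $H(N)$ is free over $R'_{q-j}$, then
\[
P(N\otimes G)=\rk H(N)\cdot K_{n,j}\cdot P_{R'_q}(R'_{q-j}\otimes G),
\]
where the last factor is computed over $R'_q$.
\end{lemma}

\begin{proof}
The coefficients of the quotients and remainders of the $f_i$ on division by $h$ form a homogeneous basis of $R'_j\otimes\cN$. On $N\otimes G$ we have $f(t)=g(t)h(t^p)$, so $f_i=g_ih$. The remainders therefore act as zero, and the quotients act as the $g_i$. This proves the first claim.

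If $H(N)$ is free, lifting a basis to cycles gives a quasi-isomorphism $H(N)\to\cK(N)$ over $R'_{q-j}$. So $\cK(N\otimes G)$ is quasi-isomorphic over $R'_q$ to a direct sum of shifts of $R'_{q-j}\otimes G$, and the shifts are counted by $\rk H(N)\cdot K_{n,j}$. Now tensor with the Koszul complex on the remaining variables $e_p,e_{2p},\ldots,e_{qp}$.
\end{proof}

\subsection{A freeness lemma}
For a finite-dimensional graded vector space $U$, put
\[
E_c(U)=\ext_{R'_c}(U\otimes A'_c),\qquad E^\vee_c(U)=\Hom_{R'_c}\big(E_c(U),\ext^cV'\big).
\]
Reducing modulo $\prod_{i<c}(s-s_i)$ gives an $R'_c$-linear map $\delta\colon E_c(U)\to E_{c-1}(U)\otimes V'$. Dually, there is a multiplication $V'\otimes E^\vee_{c-1}(U)\to E_c^\vee(U)$, defined by
\[
(w\cdot\varphi)(e)=\sum_\alpha ww_\alpha\wedge\varphi(e_\alpha),\qquad\text{where }\delta e=\sum_\alpha e_\alpha\otimes w_\alpha.
\]

\begin{lemma}\label{lem:free}
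There are free $R'_b$-modules $\cY_b$ and $\cX_b$, for $b\ge0$, and $R'_c$-linear isomorphisms
\[
E_c(U)\cong\bigoplus_{b\le c}\cY_b\otimes R'_{c-b},\qquad E_c^\vee(U)\cong\bigoplus_{b\le c}\ext^{c-b}V'\otimes\cX_b
\]
which respect internal and exterior degrees. Under them, $\delta$ is induced by the inclusions $R'_l\subset R'_{l-1}\otimes V'$ and is zero on $\cY_c\otimes R'_0$. The multiplication by $V'$ is the wedge product on the first factor.
\end{lemma}

\begin{proof}
We construct the first isomorphism by induction on $\dim U$, the case $U=0$ being clear. Adding a basis vector to $U$ replaces $E_c(U)$ by $E_c(U)\otimes_{R'_c}\ext A'_c$, up to a shift in the grading of $A'_c$.

Consider a summand $\cY_b\otimes R'_l$ with $b+l=c$. It is a module over $B=R'_b\otimes R'_l$, where $h$ factors as $h_1h_2$ with $\deg h_1=b$. We have
\[
B[s]/(h_1h_2)=B[s]_{<b}\ \oplus\ h_1\cdot B[s]/(h_2).
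\]
On this summand, $\delta$ removes a root of $h_2$. It therefore respects the decomposition and is the identity on $\kk[s]_{<b}$. By Lemma \ref{lem:LT}(i), up to degree shifts,
\[
(\cY_b\otimes R'_l)\otimes_{R'_c}\ext A'_c\cong\cY_b\otimes\ext\kk[s]_{<b}\otimes\ext A'_l\cong\bigoplus_i\big(\cY_b\otimes\ext\kk[s]_{<b}\otimes\ext^iV'\big)\otimes R'_{l-i}.
\]
The module in parentheses is free over $R'_{b+i}$. To see that $\delta$ has the stated form, check it on the generators $\omega\otimes1$ of $\ext^iA'_l$. They map to $\omega\otimes1\otimes1$ if $l>i$, and to zero if $l=i$. This completes the induction.

For the second isomorphism, put $\cX_b=\Hom_{R'_b}(\cY_b,\ext^bV')$. Define
\[
\ext^lV'\otimes\cX_b\to\Hom_{R'_{b+l}}(\cY_b\otimes R'_l,\ext^{b+l}V'),\qquad\eta\otimes\xi\mapsto\big(e\otimes\gamma\mapsto\gamma\eta\wedge\xi(e)\big).
\]
Since $\cY_b$ is free, this is bijective by Lemma \ref{lem:LT}(ii). If $\gamma\in R'_{l+1}$ is written as $\sum\gamma_\alpha\otimes w_\alpha\in R'_l\otimes V'$, then $\sum ww_\alpha\wedge\gamma_\alpha\eta=\gamma(w\wedge\eta)$. So multiplication by $w$ sends $\eta\otimes\xi$ to $(w\wedge\eta)\otimes\xi$.
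\end{proof}

\subsection{The syzygies of the transfer ideal}
Let $N_n=\bigoplus_{a}\ext^aV\otimes L_{n-a}$, and let $y$ record the index $a$.

\begin{prop}\label{prop:key}
The $R'_q$-module $H(N_n)$ is free, and $\rk H(N_n)=\Phi_n$.
\end{prop}

\begin{proof}
Put $\cE_n=\bigoplus_a\ext^aV\otimes R_{n-a}=\ext_{R_n}A_n$. By Lemma \ref{lem:cores}, the module $N_n$ has a right resolution with terms $C^j=\cE_{n-pj}\otimes\ext^jV'$. This gives a spectral sequence of $R'_q$-modules in which $H_i(C^j)$ contributes to $H_{i-j}(N_n)$.

\emph{The first page.} Since $\cE_{n-pj}$ is free, Lemma \ref{lem:twist} gives
\[
H(C^j)=\overline\cE_{q-j}\otimes E_j^\vee(W),\qquad\text{where }\overline\cE_c=\cE_{pc+r}\otimes_{R_{pc+r}}R'_c.
\]
Here we used $\ext^jV'\otimes_{R'_j}\ext\cN_j=E_j^\vee(W)$. For $U=\langle x^r,\ldots,x^{r+p-1}\rangle$ we have $R'_c[x]/(x^rh(x^p))=R'_c[x]_{<r}\oplus(U\otimes A'_c)$. Hence
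\[
\overline\cE_c=\ext\kk[x]_{<r}\otimes E_c(U).
\]
Under this identification the map $\delta$ of Lemma \ref{lem:cores} induces the map $\delta$ on $E_c(U)$, since both are given by reduction modulo a factor.

Every class in $H(C^j)$ is represented by a cycle in $\cE_{n-pj}\otimes E_j^\vee(W)$. Here $E_j^\vee(W)$ is embedded in $\ext^jV'\otimes\ext\cN$ by restricting homomorphisms to the elements $\omega\in\ext\cN^*$. These elements satisfy $\delta\omega=\omega\otimes1$. So multiplication by $V'$ on $E_j^\vee(W)$ is the restriction of the wedge product on the factor $\ext^jV'$. The first differential is therefore
\[
e\otimes\varphi\longmapsto\sum_\alpha e_\alpha\otimes w_\alpha\cdot\varphi,\qquad\text{where }\delta e=\sum_\alpha e_\alpha\otimes w_\alpha.
\]

\emph{The second page.} Apply Lemma \ref{lem:free} to $E_c(U)$ and to $E^\vee_j(W)$, and absorb $\ext\kk[x]_{<r}$ into the modules $\cY_b$. The first page becomes the direct sum, over $b$ and $c$, of the complexes
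\[
\cY_b\otimes\big(R'_l\to R'_{l-1}\otimes V'\to\cdots\to\ext^lV'\big)\otimes\cX_c,\qquad l=q-b-c.
\]
The middle factor is a strand of the graded dual of the Koszul complex on the variables of a polynomial ring. It is exact for $l>0$. So the second page is the free module $\cY_{q-c}\otimes\cX_c$ in column $c$.

Comparing ranks in Lemma \ref{lem:free} gives
\[
\prod_{d=0}^{pc+r-1}(1+yu^d)=\sum_b\binom cb_v\rk\cY_b,\qquad v^{\binom c2}K_{n,c}=\sum_b\binom cb_vv^{\binom{c-b}2}\rk\cX_b.
\]
Gaussian binomial inversion yields $\rk\cY_c=Y_{r,c}$ and $\rk\cX_c=X_{n,c}$. So the second page has rank polynomial $\Phi_n$.

\emph{Degeneration.} A nonzero differential between free modules lowers the total rank. By \eqref{eq:Phi1}, it is therefore enough to show that $H(N_n)$ has total rank $2^r(2^p+2^{p-1}-2)^q$.

Extend scalars to an algebraic closure of the fraction field of $R'_q$. The rank in question is the sum of the Betti numbers of $N_n$ at the point $f=t^r\prod_{l=1}^q(t-\eta_l)^p$, where the $\eta_l$ are distinct and nonzero. Complete at this point. By Hensel's lemma, $R_n$ becomes a completion of $R_r\otimes R_p^{\otimes q}$. Similarly, $R_a\otimes R_{n-a}$ becomes the product, over all decompositions $a=a_0+\cdots+a_q$, of completions of
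\[
(R_{a_0}\otimes R_{r-a_0})\otimes\bigotimes_{l=1}^q(R_{a_l}\otimes R_{p-a_l}).
\]
The description $L_{n-a}=\ker\delta$ commutes with completion. On the displayed factor, it shows that $L_{n-a}$ becomes the intersection of the ideals $L_p$ in the positions $l\geq1$ with $a_l=0$. These ideals involve disjoint sets of variables, so their intersection is their tensor product. Thus $N_n$ becomes a completion of $N_r\otimes N_p^{\otimes q}$.

The module $N_r$ is free of rank $2^r$. The module $N_p$ is the sum of a free module of rank $2^p-1$ and the ideal $L_p=\langle e_1,\ldots,e_{p-1}\rangle$. The Betti numbers of $L_p$ at the point $(t-\eta_l)^p$ sum to $2^{p-1}-1$. This gives the required rank.

The spectral sequence therefore degenerates at the second page. So $H(N_n)$ has a finite filtration with free quotients, and the proposition follows.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:graded} and Theorem \ref{thm:main}(c)}

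\begin{proof}[Proof of Theorem \ref{thm:graded}]
Theorem \ref{thm:main}(b) gives
\[
\bigoplus_a\ext^aV\otimes\oM_{n-a}\cong\bigoplus_{j=0}^qN_{n-pj}\otimes\oM'_j.
\]
Apply Lemma \ref{lem:twist} and Proposition \ref{prop:key} to each summand on the right to obtain \eqref{eq:rec}. The recursion terminates because $q<n$ for $n>0$. The case $j=0$ of Lemma \ref{lem:twist} also gives $P(N_n)=\Phi_n$. At $y=0$ we have $Y_{r,0}=1$ and $Y_{r,c}=0$ for $c>0$, so $P(L_n)=z^{-q}X_{n,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Put $T=1+y$, and let $\Psi_n(T)$ be the left side of \eqref{eq:rec} at $u=1$. Set
\[
\kappa=(1+z)^{p-1},\qquad\epsilon=\ell+\kappa-1=\frac{(1+z)^p-1}{z}-1,\qquad\chi(T)=\frac{T^p+\epsilon}{\kappa}.
\]
By \eqref{eq:Phi1} and \eqref{eq:rec},
\[
\Psi_n(T)=T^r\sum_j(T^p-1+\ell)^{q-j}\kappa^jP_{q-j,j}(z,1)=T^r\kappa^q\,\Psi_q(\chi(T)).
\]
Iterating gives $\Psi_n=\prod_k\tilde b_k^{\,n_k}$, where $\tilde b_k=(1+z)^{p^k-1}\chi^{\circ k}(T)$. From $\chi^{\circ k}=\chi\circ\chi^{\circ(k-1)}$ we get $\tilde b_k=\tilde b_{k-1}^{\,p}+(1+z)^{p^k-p}\epsilon$. Now set $T=1$.
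\end{proof}

\begin{example}
For $p=2$ and $n=6$, the terms $j=0,1,2,3$ of \eqref{eq:rec} give
\begin{align*}
P(M_6)={}&u^{15}+u^6(1+zu^5)(1+u^2+u^4)+u(1+zu^3)(1+zu^5)(1+u^2+u^4+u^6+zu^6)\\
&+(1+zu)(1+zu^3)(1+zu^5)(1+u^6+zu^6).
\end{align*}
The generators have degrees $0,1,3,5,6,6,7,8,10,15$, as in the table in \cite[\S6]{Pev}.
\end{example}

\section{Generators of $I_n$}\label{sec:gens}

List the $f_i$ with $i\neq r$ in order as $\psi_1,\ldots,\psi_{p-1}$, and put $\psi_{i+(p-1)l}=s^l\psi_i$. Call a sequence $\rho=(\rho_1,\ldots,\rho_a)$ \emph{admissible} if $1\leq\rho_c-\rho_{c-1}\leq p-1$ for all $c$, where $\rho_0=0$. There are $(p-1)^a$ admissible sequences of length $a$. Write $\psi_\rho=(\psi_{\rho_1},\ldots,\psi_{\rho_a})$.

\subsection{Generators over $\F_p$}
The next proposition contains the determinantal presentation of the transfer ideal conjectured in \cite[\S4]{DP}. That the full set of minors generates also follows by dehomogenizing \cite[Theorem 1]{CMSS}. Both papers use diagonal leading terms, as we do below.

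\begin{prop}\label{prop:minors}
The minors $\det_{f_r}(\psi_\rho)$, for $\rho$ admissible of length $q$, minimally generate $L_n$.
\end{prop}

\begin{proof}
We may assume $q\geq1$. If $t^p-s_1$ divides $f$, then $s-s_1$ divides every $f_i$, and the minors vanish. So they lie in $\ker\delta=L_n$. By \eqref{eq:Phi1}, the ideal $L_n$ has $\ell(0)^q=(p-1)^q$ minimal generators. It suffices to show that our minors are independent in $L_n/\mm L_n$, where $\mm$ is the homogeneous maximal ideal.

Put $w=p-1$. For $1\leq i\leq w$ and $0\leq c<q$, let $\xi_{i-wc}$ be the coefficient of $s^c$ in the remainder of $\psi_i$ mod $f_r$. Put $\xi_j=0$ for $j>w$. Then $R_n$ is a polynomial ring on these coefficients and the set $Z=\{e_1,\ldots,e_r,e_p,e_{2p},\ldots,e_{qp}\}$.

Over a splitting field of $f_r$, with roots $s_1,\ldots,s_q$, the values $\psi_i(s_l)$ form another basis of linear forms in the $\xi_j$. For each $l$, an element of $L_n$ vanishes when $\psi_1(s_l)=\cdots=\psi_w(s_l)=0$. Hence $L_n\subset(\xi)^q$, and $\mm L_n\subset(\xi)^{q+1}+(Z)$.

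Modulo $(Z)$ we have $f_r=s^q$, and our minors become the degree $q$ forms $\det(\xi_{\rho_b-w(c-1)})_{b,c}$. Give $\xi_j$ weight $j^2$. By the rearrangement inequality, the diagonal term $\prod_c\xi_{\rho_c-w(c-1)}$ is the unique term of least weight. For admissible $\rho$, its indices are at most $w$ and weakly decreasing. So this term is nonzero and determines $\rho$. The forms are therefore independent.
\end{proof}

\subsection{Containment of the proposed generators in $I_n$}
From now on $\kk=\Zp$. We test membership in $I_n$ on partial diagonals. Divisibility conditions of a similar kind are used to describe integral shuffle algebras in \cite{JN}.

\begin{lemma}\label{lem:criterion}
Let $F\in R_n$. Suppose that $F(\prod_i(t-y_i)^{\mu_i})$ is divisible by $\prod_i\mu_i!$ in $\Zp[y_1,y_2,\ldots]$ for every composition $\mu$ of $n$ into powers of $p$. Then $F\in I_n$.
\end{lemma}

\begin{proof}
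Splitting each part according to its base $p$ expansion does not change the $p$-adic valuation of $\prod\mu_i!$. So the divisibility holds for all compositions $\mu$. It also holds for every $[\lambda]$.

Let $cx^\lambda$ be the lexicographically leading term of $F$, and let $\mu$ list the multiplicities of the distinct entries of $\lambda$, from largest to smallest entry. Then $c$ is a coefficient of the corresponding specialization of $F$. So $\prod\mu_i!$ divides $c$. Subtract $(c/\prod\mu_i!)[\lambda]$ from $F$ and use induction.
\end{proof}

\begin{lemma}\label{lem:powersums}
Let $Q$ be a power of $p$ and let $B$ be a commutative $\Zp$-algebra. Suppose that $s_1,\ldots,s_Q\in B$ satisfy $\sum_is_i^j\in QB$ for all $j\geq0$. If $a+m=Q$ and $G\in I_m$, then $Q^aG(s_{a+1},\ldots,s_Q)\in Q!\,B$.
\end{lemma}

\begin{proof}
Put $\nu(0)=1$ and $\nu(l)=Q(l-1)!$ for $1\leq l\leq Q$. If $l,l'\geq1$ and $l+l'\leq Q$, then
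\[
\frac{\nu(l)\nu(l')}{\nu(l+l')}=Q\int_0^1x^{l-1}(1-x)^{l'-1}\,dx=\sum_{i=0}^{l'-1}(-1)^i\binom{l'-1}{i}\frac{Q}{l+i}\in\Zp.
\]
So $\nu(l+l')$ divides $\nu(l)\nu(l')$ whenever $l+l'\leq Q$.

We may take $G=[\lambda]$. Adjoin commuting variables $\epsilon_1,\ldots,\epsilon_m$ of square zero, and let $\Theta_i=1+\sum_j\epsilon_js_i^{\lambda_j}$. Then $G(s_{a+1},\ldots,s_Q)$ is the coefficient of $\epsilon_1\cdots\epsilon_m$ in $(\Theta_1\cdots\Theta_Q)\,\Theta_1^{-1}\cdots\Theta_a^{-1}$.

By M\"obius inversion over set partitions $\Pi$ of $S$, the coefficient of $\prod_{j\in S}\epsilon_j$ in $\Theta_1\cdots\Theta_Q$ is
\[
\sum_\Pi\prod_{C\in\Pi}\Big((-1)^{|C|-1}(|C|-1)!\sum_is_i^{|\lambda_C|}\Big)\in\nu(|S|)B.
\]
Its coefficient in $Q\,\Theta_i^{-1}$ is $\pm Q\,|S|!\,s_i^{|\lambda_S|}$, which lies in $\nu(|S|+1)B$. So $Q^aG(s_{a+1},\ldots,s_Q)$ is a sum of multiples of products $\nu(l_0)\nu(l_1+1)\cdots\nu(l_a+1)$ with $\sum l_i=m$. Each such product is divisible by $\nu(Q)=Q!$.
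\end{proof}

\begin{prop}\label{prop:contain}
The elements listed in Theorem \ref{thm:main}(a) lie in $I_n$.
\end{prop}

\begin{proof}
Fix $\mu$ as in Lemma \ref{lem:criterion}, and specialize $f$ to $\prod(t-y_i)^{\mu_i}$. Order the parts so that $\mu_i=pQ_i$ for $1\le i\leq b$ and $\mu_i=1$ for $i>b$. We may check divisibility in the completion $\cO$ of $\Zp[y_1,y_2,\ldots]$ localized at $(p)$. This is a discrete valuation ring with uniformizer $p$.

\emph{Step 1: factoring $f_r$.} Modulo $p$, we have $f_r=g_r\prod_{i\leq b}(s-y_i^p)^{Q_i}$, where $g=\prod_{i>b}(t-y_i)$. These factors are pairwise coprime. Hensel's lemma lifts them to a factorization $f_r=h_0h_1\cdots h_b$ into monic polynomials over $\cO$.

Let $i\geq1$. Since $\mu_i$ divides $j\binom{\mu_i}{j}$ for all $j$, we have $(t-y_i)^{\mu_i}\equiv H_i(t^p)\pmod{\mu_i}$ for a monic polynomial $H_i$ whose derivative is divisible by $Q_i$. Modulo $\mu_i$, the polynomial $H_i$ divides every $f_l$. Uniqueness of Hensel lifts gives $h_i\equiv H_i\pmod{\mu_i}$. We draw two conclusions.
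\begin{enumerate}
\item[(1)] Every $f_l$ is divisible by $\mu_i$ in $\cO[s]/(h_i)$.
\item[(2)] The derivative of $h_i$ is divisible by $Q_i$. By Newton's identities, so are all power sums of the roots of $h_i$.
\end{enumerate}

\emph{Step 2: one factor.} Let $h\in\cO[s]$ be monic of degree $a+m$, and let $\lambda\in\Z_{\geq0}^m$. For $\phi_j,w_j\in\cO[s]/(h)$, put
\[
D_h(\phi;\lambda;w)=\sum_{\sigma\in\fS_m}\det\nolimits_h\big(\phi_1,\ldots,\phi_a,\,s^{\lambda_{\sigma(1)}}w_1,\ldots,s^{\lambda_{\sigma(m)}}w_m\big).
\]
Let $B=\cO\otimes_{R'_{a+m}}\Zp[s_1,\ldots,s_{a+m}]$ be the splitting algebra of $h$. Antisymmetrizing and then dividing by the Vandermonde determinant is $R'_{a+m}$-linear, so it induces an $\cO$-linear map $\partial\colon B\to\cO$. We have
\[
D_h(\phi;\lambda;w)=\partial\Big([\lambda](s_{a+1},\ldots,s_{a+m})\prod_j\phi_j(s_j)\prod_jw_j(s_{a+j})\Big).
\]
Take $h=h_i$ with $i\geq1$, and suppose that all $\phi_j$ are divisible by $\mu_i=pQ_i$. By (2) and Lemma \ref{lem:powersums},
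\begin{equation}\label{eq:onefactor}
p^mD_{h_i}(\phi;\lambda;w)\in p^{m+a}Q_i!\,\cO=p^{Q_i}Q_i!\,\cO=\mu_i!\,\cO.
\end{equation}

\emph{Step 3: all factors.} It is enough to treat $G=[\lambda]$. The element in question is then $p^mD_{f_r}(\phi;\lambda;w)$ with $w_j=s^{j-1}$. Write $\cO[s]/(f_r)=\prod_i\cO[s]/(h_i)$. By multilinearity and (1), we may assume that each $\phi_j$ and each $w_j$ lies in a single factor, and that any $\phi_j$ lying in a factor $i\geq1$ is divisible by $\mu_i$.

The determinants vanish unless factor $i$ receives exactly $\deg h_i$ of these vectors. In that case, let $m_i$ be the number of $w_j$ that it receives. Up to a unit, $p^mD_{f_r}(\phi;\lambda;w)$ is the sum of the products
\[
\prod_{i=0}^bp^{m_i}D_{h_i}(\phi^{(i)};\lambda_{S_i};w^{(i)})
\]
over the ordered set partitions $(S_0,\ldots,S_b)$ of $\{1,\ldots,m\}$ with $|S_i|=m_i$. By \eqref{eq:onefactor}, each product is divisible by $\prod\mu_i!$. Lemma \ref{lem:criterion} now applies.
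\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}
The $R_q$-module $R_{q-m}\otimes I_m$ is generated by $1\otimes I_m$. So we can choose a finite homogeneous set $\cG_m\subset I_m$ such that $1\otimes\cG_m$ generates it minimally. For $m<p$ we have $I_m=R_m$, and one may take the Schur polynomials whose shapes have at most $m$ rows and $q-m$ columns. Theorem \ref{thm:main}(a) follows from Proposition \ref{prop:contain} and the next statement.

\begin{thm}\label{thm:mingens}
The elements $p^mD(\psi_\rho;G)$, with $0\leq m\leq q$, $\rho$ admissible of length $q-m$, and $G\in\cG_m$, minimally generate $I_n$.
\end{thm}

\begin{proof}
These elements are homogeneous and lie in $I_n$. By Nakayama's lemma and Section \ref{sec:split}, they generate $I_n$ if their images under $\pi$ generate $\bigoplus_kL_{n-pk}\otimes\oM'_k$.

To compute $\pi_k$, substitute $f=g(t)h(t^p)$ with $\deg h=k$. Then $f_i=g_ih$ for all $i$. Modulo $f_r=g_rh$, the entries of $\psi_\rho$ lie in the submodule of multiples of $h$, which is free of rank $q-k$. If $k>m$, the determinants defining $D(\psi_\rho;G)$ therefore vanish. If $k=m$, they are block triangular, and
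\[
\pi_m\big(p^mD(\psi_\rho;G)\big)=\pm\det\nolimits_{g_r}(\psi_\rho(g))\otimes G.
\]
Here $\psi_\rho(g)$ is formed from $g$ as $\psi_\rho$ is formed from $f$. We also used that $\sum_\alpha c_\alpha\det_h(s^{\alpha_1},\ldots,s^{\alpha_m+m-1})=G(h)$.

The $R_n$-module $R_{n-pm}\otimes\oM'_m$ is generated by $1\otimes\oM'_m$, and this set lies in $R'_q\cdot(1\otimes\cG_m)$. Together with Proposition \ref{prop:minors}, this shows that the displayed elements generate $L_{n-pm}\otimes\oM'_m$. Induction on $m$ shows that every summand lies in the submodule generated by the images.

Finally, our list has $\sum_m(p-1)^{q-m}P_{q-m,m}(0,1)$ elements. By \eqref{eq:rec} and \eqref{eq:Phi1}, this is the minimal number of generators of $I_n$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Stability}
Define a $\Zp$-algebra map $\theta_n\colon R_{qp}\to R_n$ by
\[
\theta_n(e_{cp+i})=e_ie_{(c+1)p}-e_{(c+1)p+i}\qquad(1\leq i\leq r,\ 0\leq c<q),
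\]
and $\theta_n(e_d)=e_d$ for all other $d$. This map preserves degrees mod $p$, and $R_n$ is a polynomial ring in $e_1,\ldots,e_r$ over its image. Up to sign, it is the substitution used for $L_n$ in \cite[\S3]{DP}.

\begin{thm}\label{thm:stable}
For all $n$, we have $I_n=\theta_n(I_{qp})R_n$.
\end{thm}

\begin{proof}
Consider the $p$ components of the generic polynomial of degree $qp$. The map $\theta_n$ sends the monic component to $f_r$. Up to order and sign, it sends the others to the remainders mod $f_r$ of the $f_i$ with $i\neq r$. So it carries the generators of $I_{qp}$ in Theorem \ref{thm:main}(a) to those of $I_n$, up to sign.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
The map $\theta_n$ is flat and sends the homogeneous maximal ideal of $R_{qp}$ into that of $R_n$. By Theorem \ref{thm:stable}, we get $\Tor_i^{R_n}(I_n,\F_p)\cong\Tor_i^{R_{qp}}(I_{qp},\F_p)$ as $\Z/p\Z$-graded vector spaces. The Betti numbers over $\F_p$ are the same as over $\Zp$.
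\end{proof}

Suppose that $r\geq1$. Define $R_n\to R_{n-1}$ to be $\theta_{n-1}\theta_n^{-1}$ on the image of $\theta_n$, to fix $e_1,\ldots,e_{r-1}$, and to send $e_r$ to zero. This surjection is $\Z/p\Z$-graded and carries $I_n$ onto $I_{n-1}$. Its kernel is generated by $e_r$, which is a nonzerodivisor on $R_n/I_n$ by Theorem \ref{thm:stable}. So base change along it turns a minimal free resolution of $R_n/I_n$ into one of $R_{n-1}/I_{n-1}$. This answers \cite[Question 6.3]{Pev} affirmatively.

The data in \cite[\S6]{Pev} suggest that for $q=2$ the shifts even agree mod $2p$. They also show that agreement mod $qp$ fails for $(p,q)=(2,3)$. The graded formula confirms the suggestion.

\begin{cor}
If $q$ is a prime with $q\leq p$, then the degree shifts in Corollary \ref{cor:intro} agree mod $qp$.
\end{cor}

\begin{proof}
We must show that $P(M_n)$ is independent of $r$ when $u$ is a complex number with $u^{qp}=1$. If $v=u^p$ equals $1$, this is Corollary \ref{cor:intro}. Otherwise $v$ is a primitive $q$-th root of unity. For $0<j<q$, the module $M_j$ is free, so $P_{q-j,j}(z,v)=\binom qj_v=0$. At $y=0$, equation \eqref{eq:rec} reduces to
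\[
P(M_n)=z^{-q}\big((-1)^q+v^{\binom q2}K_{n,q}\big)+K_{n,q}\,P_{0,q}(z,v).
\]
The product $K_{n,q}$ runs once over the residues mod $qp$ that are prime to $p$. It is therefore independent of $r$.
\end{proof}

\subsection{Numerical invariants}

\begin{cor}
Let $n=\sum_kn_kp^k$ be the base $p$ expansion.
\begin{enumerate}
\item[(i)] The module $M_n$ has $\prod_k\gamma_k^{n_k}$ minimal generators, where $\gamma_0=1$ and $\gamma_k=\gamma_{k-1}^p+p-1$. For $n<p^2$, this number is $p^q$.
\item[(ii)] The projective dimension of $M_n$ is $n-\sum_kn_k$, and its last Betti number is $1$. The depth of $\oM_n$ is the digit sum $\sum_kn_k$.
\item[(iii)] The total Betti numbers of $L_n$ are the coefficients of $\big(((1+z)^{p-1}-1)/z\big)^q$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), put $z=0$ in Theorem \ref{thm:main}(c). For (ii), induction shows that $b_k$ is monic of degree $p^k-1$, and the depth follows from the Auslander--Buchsbaum formula. Part (iii) is \eqref{eq:Phi1} at $y=0$.
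\end{proof}

\end{document}
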